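# Dense point sets have alternating paths through more than half of their points

Claude

*Autonomous unpublished manuscript*

## Abstract

Every set of $n$ red and $n$ blue points in general position in the plane has a non-crossing alternating path on $n$ vertices. Mulzer and Valtr improved this to $(1+\varepsilon)n$ for points in convex position, and it is open whether such a bound holds in general. We prove it for every dense point set, under every balanced colouring. More generally, it suffices that some strip contain a constant fraction of the points and that these points have bounded normalized Riesz $s$-energy for some $s>1$. The points outside the strip may be arbitrary. We do not resolve the question for all point sets.

The proof threads the path through nearly all points of a thin band, whatever their colours, and loses nothing on the two sides of the band. The cuts that allow this are found by an $L^2$ estimate for projections and an average over an offset.

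## 1 Introduction

Let $P$ be a set of $N=2n$ points in the plane, no three collinear, of which $n$ are red and $n$ are blue. An *alternating path* is a non-crossing straight-line path on points of $P$ in which consecutive vertices have different colours. Let $\operatorname{ap}(P)$ be the largest number of vertices on such a path.

Equally many red and blue points that are separated by a line can all be joined by one alternating path [1]. Take a line that halves $P$, and keep a majority colour on one side and the opposite colour on the other. This gives $\operatorname{ap}(P)\ge N/2$.

Erdős asked for the true bound in convex position (see [4, p. 409]), and Mulzer and Valtr [10] showed that there the constant exceeds $1/2$. Their proof works with the circular word of colours, which has no counterpart for other point sets. Soukup [11, 12] records that the halving bound is still the best known in general position. This leaves a basic question.

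> *Can an alternating path always visit a fraction of the points that is bounded away from one half?*

### 1.1 Our results

An $N$-point set is *$\alpha$-dense* if the ratio of its largest to its smallest distance is at most $\alpha\sqrt N$. We answer the question for these sets.

**Theorem 1.1.** *For every $\alpha$ there is $\varepsilon>0$ such that, for all large $N$, every $\alpha$-dense set $P$ of $N/2$ red and $N/2$ blue points in general position satisfies $\operatorname{ap}(P)\ge(\frac12+\varepsilon)N$.*

We need much less than density, and only for part of the set. A *strip* is the closed region between two parallel lines.

**Theorem 1.2.** *For every $s>1$ and $\alpha\ge1$ there is $\varepsilon>0$ such that the following holds for all large $N$. Let $P$ consist of $N/2$ red and $N/2$ blue points in general position in the unit disc. Suppose that the set $Q$ of points of $P$ in some strip satisfies*
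$$|Q|\ge N/\alpha,\qquad \sum_{p\ne q\in Q}|p-q|^{-s}\le\alpha N^2. \tag{1}$$
*Then $\operatorname{ap}(P)\ge(\frac12+\varepsilon)N$.*

To deduce Theorem 1.1, scale a dense set to diameter $1$. By a packing argument, each point has at most $9\alpha^2r^2N$ other points within distance $r$. Hence (1) holds with $Q=P$, $s=3/2$ and a larger $\alpha$.

Condition (1) also holds whenever each point has $O(r^dN)$ other points within distance $r$, for some fixed $d>1$ and all $r>0$. So Theorem 1.2 covers well-distributed subsets of self-similar fractals of every dimension greater than one.

Our proof uses compactness and gives no explicit $\varepsilon$. It does not cover sets that are essentially one-dimensional or tightly clustered in every strip, so the question above remains open in full generality.

### 1.2 Related work

**Convex position.** Kynčl, Pach and Tóth [8] proved the lower bound $n+\Omega(\sqrt{n/\log n})$, and Mulzer and Valtr [10] proved $(1+\varepsilon)n$. The latter is the closest result to ours. Csóka, Blázsik, Bodor and Lenger [5] constructed convex sets with $\operatorname{ap}(P)\le(4-2\sqrt2+o(1))n$.

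**Special colourings.** A spanning alternating path exists when the colours are separated by a line [1] or by a convex polygon with vertices of the outer colour [11]. It also exists when the points come in red–blue twins [12]. These results restrict the colouring, while ours restrict only the positions.

**Techniques.** The peeling procedure in Section 3 is due to Abellanas, García, Hernández, Noy and Ramos [1]. Soukup [11] joins such paths at points of the separating lines, as we do. The doubling step in Section 4 adapts an argument for convex position from [8]. Section 5 is a discrete form of the energy proof of Marstrand's projection theorem; see [9, Chapter 9]. Averaging over an offset between the two sides of a matching is used in [10], and for common subsequences by Guruswami, He and Li [6].

## 2 Proof overview

Suppose that there are arbitrarily large counterexamples, with $\operatorname{ap}(P)\le(\frac12+o(1))N$.

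**Balance.** A half-plane with a linear excess of one colour already gives a long path. So the two colours have the same limiting distribution. In particular, using the red points left of a vertical line and the blue points right of it takes half of the points of any large region.

**Connectors.** We replace the vertical line by a thin vertical band, and try to use every point of the band as a *connector*. Through each connector we draw a nearly horizontal cut. If the cuts do not cross, the segment between consecutive connectors separates the left red points between their cuts from the right blue points. If these two sets have the right sizes, one path runs through both and joins the connectors. We then use half of the points outside the band and all of the points inside it.

**Exact cuts.** Each connector gains only half a vertex, so the sizes must be exactly right. We arrange this by choosing every cut from one level set of an integer-valued function $\Phi$ on lines.

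**Regularity.** Cuts on one level set could cross. The energy bound shows that $\Phi$ is nearly linear at most lines, at all scales down to a constant number of points. For a suitable level, this makes the cuts through most connectors pairwise disjoint.

**Organization.** Section 3 builds paths on separated sets, and Section 4 proves balance. Section 5 gives the projection estimates, and Section 6 chooses the cuts. Section 7 assembles the path.

## 3 Preliminaries and notation

From now on a *path* is an alternating path. For $X\subseteq P$, let $\operatorname{disc}(X)$ be the number of red points of $X$ minus the number of blue points.

Let $A,B\subseteq P$ be nonempty monochromatic sets of opposite colours, strictly separated by a line $\ell$. Exactly two edges of $\operatorname{conv}(A\cup B)$ cross $\ell$. We call the lines through these edges the *bridges* (they coincide if $|A|=|B|=1$). A point is *beyond* a bridge if it lies strictly on its outer side. A point of $\ell$ outside $\operatorname{conv}(A\cup B)$ is beyond a bridge.

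**Lemma 3.1 (Peeling).** *Let $v\in P$ be beyond a bridge. Suppose that $A\cup B$ has either equally many points of both colours, or one extra point of the colour opposite to $v$. Then some path starts at $v$ and has vertex set $\{v\}\cup A\cup B$.*

*If $t\in P\cap\ell$ is beyond the other bridge and differs in colour from the last vertex, then the path extends to $t$.*

*Proof.* Assume that $\ell$ is vertical and that $v$ is above the upper bridge. Put $v_0=v$ and $S_0=A\cup B$. While $|S_j|\ge2$, the set $S_j$ contains both colours. Let $\lambda_j$ be its upper bridge, let $v_{j+1}$ be the point of $S_j\cap\lambda_j$ whose colour is opposite to that of $v_j$, and put $S_{j+1}=S_j\setminus\{v_{j+1}\}$. When one point remains, append it.

We claim that $v_j$ is strictly above $\lambda_j$. This holds for $j=0$. For the inductive step, let $u$ be the point of $S_j\cap\lambda_j$ other than $v_{j+1}$. The line $\lambda_{j+1}$ is strictly below $\lambda_j$ at $\ell$, and it is not below $\lambda_j$ at $u$. It is therefore strictly below $\lambda_j$ on the side of $\ell$ opposite to $u$, where $v_{j+1}$ lies.

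Thus the edge $v_jv_{j+1}$ is strictly above $\lambda_j$ except at $v_{j+1}$. All later vertices are on or below $\lambda_j$, and so is $t$. Hence no later edge crosses $v_jv_{j+1}$. The only edges not covered by this argument are the last edge and the edge to $t$, and these are adjacent. ∎

If one of $A,B$ is empty, the size condition leaves at most one point, and the conclusion is trivial. We use the lemma in this case too.

**Lemma 3.2 (A free end).** *Let $Z\subseteq P$ lie strictly on one side of a line through $v\in P$. Some path starts at $v$ and continues through at least $(|Z|-|\operatorname{disc}(Z)|-1)/2$ points of $Z$.*

*Proof.* Split $Z$ by a line through $v$ into parts whose sizes differ by $\delta\in\{0,1\}$. Let $r_i,b_i$ be the numbers of red and blue points in part $i$. By Lemma 3.1 we can visit $2\min(r_1,b_2)$ points, or alternatively $2\min(b_1,r_2)$ points. The sum of these two numbers is
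$$|Z|-|r_1-b_2|-|b_1-r_2|=|Z|-\max(|\operatorname{disc}(Z)|,\delta).\qquad∎$$

## 4 Half-planes are balanced

This section applies to all point sets. Let $D(m)$ be the maximum of $|\operatorname{disc}(X)|$ over the $m$-element sets $X\subseteq P$ that can be cut off by a line. Then $D(0)=0$ and $D(m)=D(N-m)$. Translating a generic line shows that $|D(m+1)-D(m)|\le1$.

**Lemma 4.1 (Doubling).** *For $1\le m\le N/2$,*
$$\operatorname{ap}(P)\ge N/2+D(m)-\tfrac32D(2m)-2.$$

*Proof.* Let a line $\ell$ cut off an $m$-element set $X$ with $\operatorname{disc}(X)=D(m)$, exchanging the colours if necessary.

Rotate a closed half-plane that contains $X$ and whose boundary supports $\operatorname{conv}X$. Start with the boundary parallel to $\ell$ and the half-plane containing only $X$. After a half-turn it contains all of $P$. Points enter and leave one at a time, so we may stop when it first contains $2m$ points. At this moment it contains a set $X\cup Y$ with $|Y|=m$, and its boundary passes through some $u\in X$ and $v\in Y$.

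We have $\operatorname{disc}(Y)\le D(2m)-D(m)$. So $X\setminus\{u\}$ has at least
$$\tfrac12\bigl(m+D(m)-D(2m)\bigr)-1$$
red points, and $Y\setminus\{v\}$ has at least this many blue points. Choose equal-sized sets $A$ and $B$ of such points, as large as possible.

The segment $uv$ crosses $\ell$ outside $\operatorname{conv}(A\cup B)$, so one of its ends $z$ is beyond a bridge. Lemma 3.1 gives a path from $z$ through at least $m+D(m)-D(2m)-2$ further points. Lemma 3.2 gives a path from $z$ through at least $(N-2m-D(2m)-1)/2$ points on the other side of the line $uv$. Join the two paths. ∎

**Corollary 4.2.** *If a sequence of point sets has $\operatorname{ap}(P)\le(\frac12+o(1))N$, then $\max_mD(m)=o(N)$.*

*Proof.* Let $\Delta(x)=\limsup D(\lfloor xN\rfloor)/N$. Then $\Delta(0)=0$ and $\Delta(x)=\Delta(1-x)$. By Lemma 4.1, $\Delta(x)\le\frac32\Delta(2x)$ for $x\le\frac12$. Induction on the denominator shows that $\Delta$ vanishes at all dyadic rationals. The corollary follows because $D$ is $1$-Lipschitz. ∎

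## 5 Projections

Suppose that Theorem 1.2 fails for some $s$ and $\alpha$. Fix a sequence of counterexamples $(P,Q)$ with $N\to\infty$ and $\operatorname{ap}(P)\le(\frac12+o(1))N$. We suppress the index of the sequence and pass to subsequences freely.

### 5.1 The limit measure

Rotate each set so that its strip is horizontal. We may assume that the strips lie in $|y|\le2$ and that their boundaries converge.

Give each point mass $1/N$. The red and the blue measures on $P$ converge weakly. By Corollary 4.2, the two limits agree on every half-plane whose boundary is null for both. They are therefore equal, by the Cramér–Wold theorem.

Let $\nu_N$ be the measure on $Q$, and let $\nu$ be its weak limit. By (1) and lower semicontinuity, $\nu$ has mass at least $1/\alpha$ and
$$\iint|p-q|^{-s}\,d\nu\,d\nu\le\alpha.$$
Every line is $\nu$-null. Indeed, if a chord of the disc had mass $m_0>0$, then cutting it into $k$ equal pieces would show that this integral is at least $2^{-s}k^{s-1}m_0^2$, for every $k$.

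So $\nu$ is carried by the interior $U$ of the limiting strip, and the red and blue parts of $\nu_N$ both converge to $\nu/2$.

### 5.2 The second moment

Identify the line $y=a+bx$ with the point $\lambda=(a,b)$. Let $e_w(p,\lambda)$ be $1/(2w)$ if $p$ is within vertical distance $w$ of $\lambda$, and $0$ otherwise.

A *weight* is a function $f$ that equals $f_{\rm r}(x)$ at red points and $f_{\rm b}(x)$ at blue points, where $f_{\rm r}$ and $f_{\rm b}$ are bounded and have finitely many discontinuities. With $\bar f=(f_{\rm r}+f_{\rm b})/2$, we have $f\nu_N\to\bar f\nu$ weakly. Define
$$\rho_f^w(\lambda)=\frac1N\sum_{p\in Q}f(p)\,e_w(p,\lambda).$$
For a function $\psi$ of $\lambda$, put
$$k_w^\psi(p,q)=\int\psi(\lambda)\,e_w(p,\lambda)\,e_w(q,\lambda)\,d\lambda.$$

**Lemma 5.1.** *For each weight $f$ there is $\rho_f\in L^2(\mathbb R\times[-1,1])$ such that, for almost every $b$, the function $\rho_f(\cdot,b)$ is the density of the image of $\bar f\nu$ under $(x,y)\mapsto y-bx$. Moreover,*
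$$\|\rho_f\|_2^2\le8\iint\frac{|\bar f(p)\bar f(q)|}{|p-q|}\,d\nu\,d\nu. \tag{2}$$
*Let $K>0$ be fixed and $w=K/N$. Let $\psi:\mathbb R\times(-1,1)\to[0,1]$ be continuous with compact support. Then*
$$\frac1{N^2}\sum_{p\ne q\in Q}f(p)f(q)\,k_w^\psi(p,q)\longrightarrow\int\psi\rho_f^2, \tag{3}$$
$$\int\psi\,(\rho_f^w-\rho_f)^2\longrightarrow\frac1{2K}\int\psi\rho_{f^2}. \tag{4}$$

*Proof.* Write $q-p=(\xi,\eta)$. The slopes $|b|\le1$ with $|\eta-b\xi|\le2w$ have measure at most $16w/|p-q|$. This is trivial if $|p-q|\le8w$. Otherwise the condition forces $|\xi|\ge\frac38|p-q|$, and the measure is at most $4w/|\xi|$. Hence
$$k_w^\psi(p,q)\le8/|p-q| \tag{5}$$
whenever $0\le\psi\le1$ and $\psi$ vanishes for $|b|>1$.

By (5), the squared $L^2$ norms of the functions $\int\bar f(p)e_w(p,\cdot)\,d\nu$ are bounded by the right side of (2), uniformly in $w$. A weak limit as $w\to0$ is the required density $\rho_f$. These functions are then averages of $\rho_f$ in the variable $a$, so they converge to $\rho_f$ in $L^2$.

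Now let $\psi$ be continuous with compact support. A change of variables shows that, as $w\to0$, the kernel $k_w^\psi(p,q)$ tends to
$$k^\psi(p,q)=\psi(\text{the line }pq)/|\xi|,$$
taken to be $0$ when $\xi=0$. This limit is continuous off the diagonal, and the convergence is uniform on $|p-q|\ge\delta$.

By (1) and (5), the pairs with $|p-q|<\delta$ contribute $O(\delta^{s-1})$ to the sum in (3). The same holds for the corresponding integral against $\nu\times\nu$. So both sides of (3) equal $\iint\bar f(p)\bar f(q)k^\psi\,d\nu\,d\nu$ in the limit.

Finally, expand $\int\psi(\rho_f^w)^2$. The off-diagonal terms are given by (3), and the diagonal terms sum to $(2K)^{-1}\int\psi\rho_{f^2}^w$. For every weight $g$, the functions $\rho_g^w$ are bounded in $L^2$ by this expansion and (5). They converge to $\rho_g$ as distributions, and hence weakly in $L^2$. Expanding the square in (4) completes the proof. ∎

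### 5.3 A base line and a band

For a finite union $I$ of half-open dyadic intervals, write $\rho_I$ for the density of the weight $1_I(x)$.

Vertical lines are $\nu$-null. So (2) and dominated convergence give
$$\sum_{|I|=2^{-k}}\|\rho_I\|_2^2\to0\qquad(k\to\infty),$$
where the sum runs over dyadic intervals. Since $\max_{|I|=2^{-k}}\rho_I$ is non-increasing in $k$, it tends to $0$ almost everywhere.

Lines with $|b|<1$ whose part over $|x|\le1$ lies in $U$ form an open set, and $\rho_1$ has positive integral over this set. We can therefore choose a line $\lambda_0$ in it with the following properties.

1. It is an $L^2$ Lebesgue point of $\rho_f$ for all the weights $f=1_I$ and $f=x1_I$.
2. The number $m=\rho_1(\lambda_0)$ is positive.
3. With $m(I)=\rho_I(\lambda_0)$, we have $\max_{|I|=2^{-k}}m(I)\to0$.

Fix a dyadic length $\delta_0$ such that $m(I)\le m/6$ for all dyadic intervals of that length. Put
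$$\gamma_0=\delta_0m/4,\qquad\theta=10^{-3}.$$
**Below, $C$ and the constants in $O(\cdot)$ depend only on $m$ and $\gamma_0$.**

Partition the $x$-axis into dyadic intervals of a very small length, at most $\min(\theta,\delta_0)$. Let $J$ be the first interval at which the cumulative mass reaches $m/2$. Let $L$ and $R$ be the parts of the axis to its left and right. Then
$$\sigma:=m(J)>0,\qquad|m(L)-m(R)|\le\sigma.$$
By property 3, we may take $\sigma$ as small as we like in terms of $m$ and $\gamma_0$. The *band* is the set of points with $x\in J$.

Translate and shear the plane so that $J$ is centred at $0$ and $\lambda_0=(0,0)$. This preserves vertical distances, areas in the space of lines, and Lebesgue points. All points now have $|x|\le2$.

Define a weight $\chi$ by
$$\chi(p)=\begin{cases}+1&\text{if $p$ is red and }x_p\in L\cup J,\\-1&\text{if $p$ is blue and }x_p\in J\cup R,\\0&\text{otherwise.}\end{cases}$$
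Then $\bar\chi=(1_L-1_R)/2$, and so
$$|\rho_\chi(\lambda_0)|\le\sigma,\qquad\gamma:=-\rho_{x\chi}(\lambda_0)\ge\gamma_0. \tag{6}$$
For the second inequality, note that $x\bar\chi=-|x|/2$ outside $J$. After removing three dyadic intervals of length $\delta_0$, mass at least $m/2$ remains, and all of it has $|x|\ge\delta_0$.

Next choose $h>0$ so small that all lines in $[-6h,6h]^2$ are in the open set above, and
$$\int_{[-6h,6h]^2}\bigl(\rho_f-\rho_f(\lambda_0)\bigr)^2\le\sigma^4h^2\qquad\text{for }f\in\{1,1_J,\chi,x\chi\}. \tag{7}$$
Set
$$\Omega=[-3h,3h]^2,\qquad K=\sigma^{-2/3},\qquad w=K/N.$$
Fix a continuous $\psi$ with values in $[0,1]$ that equals $1$ on $\Omega$ and vanishes outside $2\Omega$. For large $N$, (4) and (7) give
$$\int_\Omega\bigl(\rho_f^w-\rho_f(\lambda_0)\bigr)^2\le C\sigma^{2/3}h^2\qquad\text{for }f\in\{1,\chi,x\chi\}, \tag{8}$$
$$\int_\Omega(\rho_J^w)^2\le C(\sigma^2+\sigma/K)h^2\le C\sigma^{5/3}h^2. \tag{9}$$

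The candidate connectors are the band points $V$ of $Q$ with $|y|\le h$. Let $V^+$ be the band points of $Q$ with $|y|\le(1+\theta)h$, and put $Z=2h\sigma N$.

In the band, $|y-(y-bx)|\le\theta h$ whenever $|b|\le h$. Averaging the projections over these slopes and using (7), we obtain for small $\sigma$ and large $N$ that
$$|V|\ge0.99Z,\qquad|V^+|\le1.01Z. \tag{10}$$

## 6 Choosing the cuts

For a line $\lambda$, let $\Phi(\lambda)$ be the sum of $\chi(p)$ over the points $p\in Q$ strictly above $\lambda$. The goal of this section is the following lemma.

**Lemma 6.1 (Cuts).** *For large $N$ there are an integer $d$, at least $0.98|V|$ points $p\in V$, and lines $\lambda_p$ through them with slopes in $[-h,h]$, such that:*

1. *$\lambda_p$ contains no other point of $P$;*
2. *$\Phi(\lambda_p)+1_{\{p\text{ red}\}}=d$;*
3. *the lines $\lambda_p$ are pairwise disjoint over $|x|\le2$.*

### 6.1 Regular lines

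We measure distances between lines in the maximum norm on $(a,b)$. We use two standard facts about the Hardy–Littlewood maximal operator $M$. It is bounded on $L^2$. Also, a Lipschitz function $F$ on a square $\Omega$ satisfies
$$|F(\lambda)-F(\lambda')|\le C_0|\lambda-\lambda'|\bigl(MG(\lambda)+MG(\lambda')\bigr),\qquad G=|\nabla F|1_\Omega, \tag{11}$$
with an absolute constant $C_0$ [3, 7].

Let $\Phi^w(a,b)$ be the average of $\Phi(a',b)$ over $|a'-a|\le w$, and take $F=\Phi^w/N-\gamma b$. Then, almost everywhere,
$$\nabla F=\bigl(-\rho_\chi^w,\ -\rho_{x\chi}^w-\gamma\bigr).$$
By (6) and (8), $\|G\|_2^2\le C\sigma^{2/3}h^2$.

Let $E$ be the set of $\lambda\in\Omega$ where $MG(\lambda)>\theta\gamma_0/(2C_0)$ or $\rho_1^w(\lambda)>2m$. The maximal inequality and (8) give
$$|E|\le C\sigma^{2/3}h^2. \tag{12}$$
Call a line $(a,b)$ with $|a|\le2h$ and $|b|\le h$ *regular* if $(a^*,b)\notin E$ for some $a^*$ with $|a^*-a|\le w$. Put
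$$W=\Bigl(2+\frac{8m}{\theta\gamma_0}\Bigr)w.$$
Thus $W=O(K/N)$, and $\gamma NW\ge10$ when $\sigma$ is small.

**Lemma 6.2.** *Any two regular lines $\lambda=(a,b)$ and $\lambda'=(a',b')$ satisfy*
$$\bigl|\Phi(\lambda)-\Phi(\lambda')-\gamma N(b-b')\bigr|\le\theta\gamma N\bigl(|\lambda-\lambda'|+W\bigr).$$

*Proof.* At most $4mwN$ points of $Q$ are within vertical distance $w$ of $(a^*,b)$. Therefore $|\Phi(\lambda)-\Phi^w(a^*,b)|\le4mwN$, and similarly for $\lambda'$. Applying (11) to the two auxiliary lines bounds the left side by
$$\theta\gamma_0N\bigl(|\lambda-\lambda'|+2w\bigr)+8mwN.\qquad∎$$

### 6.2 Most lines through connectors are good

For $p\in V$ and $|b|\le h$, let $\lambda(p,b)$ be the line through $p$ with slope $b$. Call $(p,b)$ *good* if this line is regular and no other band point of $Q$ is within vertical distance $100W$ of it. Otherwise call $(p,b)$ *bad*.

**Lemma 6.3.** *For large $N$,*
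$$\sum_{p\in V}\bigl|\{b:(p,b)\text{ is bad}\}\bigr|\le C\sigma^{7/6}h^2N.$$

*Proof.* If $\lambda(p,b)=(a,b)$ is not regular, then the whole segment $[a-w,a+w]\times\{b\}$ lies in $E$. By Cauchy–Schwarz, (9) and (12), such pairs contribute at most
$$N\int_E\rho_J^w\le N\cdot C\sigma^{1/3}h\cdot\sigma^{5/6}h=C\sigma^{7/6}h^2N.$$

For the other condition, put $T=100W$. If $q$ is within vertical distance $T$ of $\lambda(p,b)$, then the lines of slope $b$ within distance $T$ of both $p$ and $q$ fill an interval of length at least $T$. Hence such slopes $b$ have measure at most $4T\,k_T^\psi(p,q)$.

Sum over distinct band points $p,q$. By (3), applied with width $T$, and by (7), the total is at most
$$4TN^2\cdot C\sigma^2h^2\le CK\sigma^2h^2N=C\sigma^{4/3}h^2N.\qquad∎$$

### 6.3 Proof of Lemma 6.1

*A grid of slopes.* Take a randomly shifted grid $b_0<b_1<\cdots$ of spacing $W$ in $[-h,h]$. Almost surely, no line $\lambda(p,b_j)$ contains a second point of $P$.

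Call $(p,j)$ a *good step* if both $(p,b_j)$ and $(p,b_{j+1})$ are good. There are at least $|V|(2h/W-2)$ steps. By Lemma 6.3, the expected number of steps that are not good is at most $C\sigma^{7/6}h^2N/W$. By (10), this is an $O(\sigma^{1/6})$ fraction of the steps. So for small $\sigma$ we can fix a grid for which at least $99\%$ of the steps are good.

*A common level.* Put $\Psi_p(b)=\Phi(\lambda(p,b))+1_{\{p\text{ red}\}}$. For two lines through $p$, their distance is the difference of their slopes. So if $b<b'$ are good grid slopes for $p$, Lemma 6.2 gives
$$(1-2\theta)\gamma N(b'-b)\le\Psi_p(b')-\Psi_p(b)\le(1+2\theta)\gamma N(b'-b). \tag{13}$$

Say that a good step $(p,j)$ *covers* the integers in $[\Psi_p(b_j),\Psi_p(b_{j+1}))$. By (13), it covers at least $(1-2\theta)\gamma NW$ integers, and different good steps of the same point cover disjoint sets. By Lemma 6.2, at most $2(1+3\theta)\gamma Nh+2$ integers are covered in total. Hence, for large $N$, some integer $d$ is covered by at least
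$$\frac{0.99\,|V|\,(2h/W-2)\,(1-2\theta)\gamma NW}{2(1+3\theta)\gamma Nh+2}\ge0.98|V|$$
points.

Let $(p,j)$ cover $d$. No three points are collinear, so $\Psi_p$ changes by at most one at a time as the slope goes from $b_j$ to $b_{j+1}$. It therefore equals $d$ at some line $\lambda_p$ containing no other point of $P$. This gives properties 1 and 2. Write $\lambda_p'=\lambda(p,b_j)$ for the line at the start of the step.

*Disjointness.* Let $p\ne q$ be two selected points. Write $\lambda_p'-\lambda_q'=(\Delta a,\Delta b)$ and $r=\max(|\Delta a|,|\Delta b|)$. The point $q$ lies on $\lambda_q'$ and is more than $100W$ from $\lambda_p'$ vertically. Thus $r\ge50W$.

By (13), $|\Phi(\lambda_p')-\Phi(\lambda_q')|\le2\gamma NW$. Lemma 6.2 now gives
$$|\Delta b|\le\theta r+3W\le0.07r,$$
and so $|\Delta a|=r$.

Over $|x|\le2$, the line $\lambda_p$ stays within vertical distance $3W$ of $\lambda_p'$, and likewise for $q$. The vertical gap between $\lambda_p$ and $\lambda_q$ is therefore at least $r-0.14r-6W>0$. ∎

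## 7 Putting it all together

Let $p_1,\dots,p_k$ be the connectors from Lemma 6.1, with their cuts $\lambda_1,\dots,\lambda_k$ ordered from top to bottom. The $i$-th *cell* is the part of $|x|\le2$ strictly between $\lambda_i$ and $\lambda_{i+1}$. It is convex, and for large $N$ all its points of $P$ belong to $Q$.

Let $A_i$ be the red points of the cell with $x\in L$, and let $B_i$ be its blue points with $x\in R$. Let $u_i$ be the number of its band points.

**Lemma 7.1.** *Some path from $p_i$ to $p_{i+1}$ stays inside the $i$-th cell, apart from its ends, and has at least $|A_i|+|B_i|-u_i$ internal vertices.*

*Proof.* The line $p_ip_{i+1}$ meets the cell only in the segment between these points, and this segment lies in the band. So the line separates $A_i$ from $B_i$. The two connectors lie beyond opposite bridges of any nonempty subsets of $A_i$ and $B_i$.

Put $\kappa=-\frac12(\chi(p_i)+\chi(p_{i+1}))$. Thus $\kappa=1$ if both connectors are blue, $\kappa=-1$ if both are red, and $\kappa=0$ otherwise. This is exactly the excess of red internal vertices on a path between them.

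By property 2 of Lemma 6.1, the sum of $\chi$ over the cell is
$$\Phi(\lambda_{i+1})-\Phi(\lambda_i)-\chi(p_i)=\kappa.$$
Hence $|A_i|-|B_i|$ differs from $\kappa$ by at most $u_i$. Discard at most $u_i$ points to make the difference exactly $\kappa$, and apply Lemma 3.1.

This discarding is impossible only if $\kappa=1$ and $A_i$ is empty, or $\kappa=-1$ and $B_i$ is empty. In the first case, the sum of $\chi$ over the band points of the cell is $|B_i|+1$. So $u_i>|B_i|$, and the cell contains a red band point $q$. The path $p_i\,q\,p_{i+1}$ then suffices. The second case is symmetric. ∎

*Proof of Theorem 1.2.* Let $u=\sum_iu_i$, and let $n_0$ be the number of points in the cells that are outside the band. Every band point in a cell belongs to $V^+$. So Lemma 6.1 and (10) give
$$k\ge0.97Z,\qquad u\le1.01Z-k\le0.04Z.$$

Pass to a subsequence along which $\lambda_1$ and $\lambda_k$ converge. Both colour classes of $Q$ converge to $\nu/2$, and lines are $\nu$-null. Therefore
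$$\sum_i\bigl(|A_i|+|B_i|\bigr)=n_0/2+o(N).$$
Concatenating the paths of Lemma 7.1 gives a path from $p_1$ to $p_k$ with at least $k+n_0/2-u-o(N)$ vertices.

The remaining $N-k-u-n_0$ points lie above $\lambda_1$ or below $\lambda_k$. Each of these two sets has discrepancy $o(N)$ by Corollary 4.2. Lemma 3.2 extends the path at both ends through at least $(N-k-u-n_0)/2-o(N)$ of them. The pieces lie in regions with disjoint interiors and meet only at connectors, so their union is a path. Hence
$$\operatorname{ap}(P)\ge\frac N2+\frac k2-\frac{3u}2-o(N)\ge\Bigl(\frac12+0.8\,h\sigma-o(1)\Bigr)N.$$
The constants $h$ and $\sigma$ are positive and do not depend on $N$. This contradicts the choice of the sequence. ∎

## 8 Conclusion and open questions

We showed that the halving bound is not tight for dense point sets, or whenever one strip contains a linear number of points that are spread over more than one dimension. The gain came from using both colours in a thin band, at no cost elsewhere. Several questions remain.

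1. Does $\operatorname{ap}(P)\ge(\frac12+\varepsilon)N$ hold for every point set in general position, with an absolute constant $\varepsilon$? Theorem 1.2 and [10] treat two opposite regimes. Neither covers sets that mix clusters and nearly convex arcs at many scales.

2. Does Theorem 1.2 hold for $s=1$? We use $s>1$ to make the contribution of close pairs to (3) negligible. Without this, the colours along a typical line may fluctuate at intermediate scales.

3. How does $\varepsilon$ depend on $\alpha$ in Theorem 1.1? We do not know whether dense sets always have alternating paths through all but $o(N)$ points.
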